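\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{auxremark}[equation]{Remark}
\newenvironment{remark}{\begin{auxremark}}{\hfill$\diamondsuit$\end{auxremark}}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\L{{\mathbb L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dvg}{div}
\newcommand*{\nrm}[1]{\left\|#1\right\|}
\newcommand*{\vt}[1]{\nrm{#1}_{\mathrm{TV}}}
\newcommand*{\dmu}{\,d\mu}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[Hitting times and spectral gap.]{Hitting times, spectral gap and Lyapunov functions: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

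\begin{abstract}
Cattiaux, Guillin and Zitt proved that, for a reversible hypoelliptic diffusion, the Poincar\'e
inequality, a Lyapunov condition, exponential moments for hitting times and exponential convergence
to equilibrium are all equivalent. We give a short proof. Cutting the paths at their first entrance
in a bounded set yields both the spectral gap and the convergence in total variation, and a
geometric series turns the gap into a Lyapunov function. No minorization condition, local
Poincar\'e inequality or boundary value problem is involved, and the hypoellipticity need not be
uniform.
\end{abstract}

\maketitle

\textit{Key words:} Poincar\'e inequalities, hitting times, Lyapunov functions, killed semi-group.
\medskip

\textit{MSC 2020:} 60J60, 47D07, 26D10, 35H10.
\bigskip

\section{Introduction.}\label{Intro}

The speed at which a reversible diffusion reaches equilibrium can be read on a functional
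inequality, on a Lyapunov function, or on the time the process takes to enter a bounded set.
Following \cite{CK,BCG,BBCG}, and \cite{LLS} on the line, Cattiaux, Guillin and Zitt showed that
in the exponential regime the three descriptions agree (\cite{CGZ}, Theorem 2.3). Their proof calls
upon a different tool for each of the main implications: the ergodic theorem of Down, Meyn and
Tweedie \cite{DMT}, a deviation inequality for occupation times, and the regularity theory of
hypoelliptic Dirichlet problems.

Other arguments are available for parts of the statement. Cattiaux and Guillin \cite{CG} go from
the Poincar\'e inequality to a Lyapunov function through the Lax-Milgram theorem and a minimum
principle. Kulik \cite{Kul} goes from the Poincar\'e inequality to hitting times through potential
theory, and comes back, in the elliptic case, with a Harnack inequality and a coupling. Once a
minorization condition has been established, a Lyapunov function gives the convergence in total
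variation by the short argument of Hairer and Mattingly \cite{HM}, and the spectral gap by that of
Taghvaei and Mehta \cite{TM}.
\medskip

In this note we obtain the whole theorem from two observations.

The first is that the paths which avoid a bounded set $U$ up to time $1$ contribute to the
semi-group an operator of norm less than $1$, as soon as the hitting time of $U$ has an exponential
moment. The other paths start afresh from the compact set $\bar U$, where convergence
\emph{without any rate} is enough to make their contribution small. This gives the spectral gap.
The same decomposition then gives the rate in total variation.

The second is that, given a gap, the series $\sum_k (G\phi)^k 1$ converges, where $G=(1-L)^{-1}$
and $\phi$ is a cut-off function which vanishes on a large ball and slightly exceeds $1$ near
infinity. Its sum is a Lyapunov function, and it is at least $1$ because all its terms are
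non-negative.

Apart from basic stochastic calculus and semi-group theory, we only use H\"ormander's theorem and
its corollary on transition densities. Both are used in \cite{CGZ} too.
\medskip

The ingredients have a history, and what we propose is the way they are combined. The
decomposition is the Dynkin-Hunt formula (see e.g. \cite{GK}), and our use of it is in the spirit of
quasi-compactness arguments and of Persson's theorem \cite{Per}. The link between exponential
moments and the spectrum of the killed process is classical (\cite{Fri,LLS,LLL}). Series of the
above type go back to Neveu \cite{Nev}. The idea of seeking a Lyapunov function as the solution of
a Schr\"odinger equation on the whole space is taken from \cite{CG}, the work closest to this
part of ours, where it is credited to Y. Liu. Lemma \ref{lemrate} is a known fact, which appears
for Markov semi-groups in \cite{RW} and \cite{CGZ}.
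\medskip

Section \ref{secmain} contains the theorem and its proof. Section \ref{secplus}, which the proof
does not use, discusses the constants and what survives without hypoellipticity.

\section{From hitting times to the Poincar\'e inequality and back.}\label{secmain}

\subsection{The main result}

The framework is that of \cite{CGZ}. Let $(X_t)_{t\geq 0}$ be an $\R^n$ valued (thus non-exploding)
diffusion process with generator
\[
L=\sum_{i,j} a_{ij}\,\partial^2_{ij}+\sum_i b_i\,\partial_i \, , \qquad a=\sigma^*\sigma \, ,
\]
where $\sigma$ and $b$ are smooth, and let $\Gamma(f,f)=|\sigma\nabla f|^2$. We suppose that its
semi-group $P_t$ is symmetric with respect to a probability measure $\mu(dx)=e^{-V(x)}dx$, with $V$
smooth. So, under $\P_\mu$, the paths $(X_s)_{s\leq t}$ and $(X_{t-s})_{s\leq t}$ have the same
law. As usual, the Dirichlet form $\mathcal E$ of $P_t$ is the closure of $\int\Gamma(f,f)\dmu$ on
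$C_c^\infty$ (see \cite{FOT,BGL} for this background).

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\L^2(\mu)$, and $\nrm{\cdot}$ for
both its norm and the operator norm. We set $\Pi f=\mu(f)=\int f\dmu$,
$\Osc(f)=\sup f-\inf f$ and $\vt{\nu}=\sup_{|f|\leq1}|\nu(f)|$. For an open set $U$, let
$T_U=\inf\{t>0\,;\,X_t\in U\}$.

Here are the properties to be compared. In each of them the constants are positive, and $U$ is some
bounded connected open set.
\begin{enumerate}
\item[(H1)] Some smooth function $W\geq1$ satisfies $LW\leq-\lambda W$ outside $\bar U$.
\item[(H2)] The function $x\mapsto\E_x(e^{\theta T_U})$ is finite and locally bounded.
\item[(H2$\mu$)] $\E_\mu(e^{\theta T_U})$ is finite.
\item[(H3)] For some function $W\geq1$ in $\L^1(\mu)$, and for all $x$ and $t$,
\[ \vt{P_t(x,\cdot)-\mu}\leq C\,W(x)\,e^{-\beta t} \, . \]
\item[(H4)] $\Var_\mu(f)\leq C_P\int\Gamma(f,f)\dmu$ for every smooth $f$.
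\item[(H5)] $\Var_\mu(P_tf)\leq C\,e^{-\eta t}\Osc^2(f)$ for every bounded $f$ and all $t$.
\item[(H6)] $\Var_\mu(P_tf)\leq e^{-C_St}\Var_\mu(f)$ for every $f\in\L^2(\mu)$ and all $t$.
\end{enumerate}
With $\gamma=C_S/2$, (H6) reads
\begin{equation}\label{eqgap}
\nrm{P_t-\Pi}\leq e^{-\gamma t}\qquad\textrm{for all } t>0 \, .
\end{equation}

\begin{definition}
$L$ is strongly hypoelliptic if $L=\sum_jZ_j^2+Y$ for smooth vector fields $Z_j$ and $Y$ such that
the $Z_j$ and their iterated brackets span $\R^n$ at every point.
\end{definition}

For such an operator we shall use two classical facts.
\begin{enumerate}
\item[(A)] (\cite{Hor}) If $c$ is a smooth function and $u$ is a distribution such that $Lu+cu$ is
smooth, then $u$ is smooth.
\item[(B)] (\cite{Hor,IK}) For $t>0$ and all $x$, $P_t(x,dy)=r_t(x,y)\,\mu(dy)$, where $r_t$ is
continuous (in fact smooth) in $(x,y)$.
\end{enumerate}

\begin{theorem}\label{thmmain}
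\leavevmode
\begin{enumerate}
\item One always has (H1) $\Rightarrow$ (H2) $\Rightarrow$ (H2$\mu$), and
(H3) $\Rightarrow$ (H4) $\Leftrightarrow$ (H5) $\Leftrightarrow$ (H6).
\item If $L$ is strongly hypoelliptic, then (H2$\mu$) $\Rightarrow$ (H6) $\Rightarrow$ (H1), and
(H2) $\Rightarrow$ (H3).
\end{enumerate}
In particular, the seven properties are equivalent when $L$ is strongly hypoelliptic.
\end{theorem}

\begin{remark}[Comparison with \cite{CGZ}]
The equivalence is stated in \cite{CGZ} under a \emph{uniform} strong hypoellipticity, which adds
global bounds on the $Z_j$ and a uniform bracket condition. These are not needed here.

One point requires care. Theorem 2.3 of \cite{CGZ} lists (H1) $\Rightarrow$ (H3) with no
hypothesis, the restriction to hypoelliptic processes being announced in the introduction of that
paper. Theorem \ref{thmmain} gives this implication under that restriction. (By symmetry
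$Y=\sum_j(\dvg Z_j-Z_jV)Z_j$, so allowing $Y$ in the brackets would not enlarge the class.) With no
restriction at all the implication is false, see Remark \ref{remcounter}, and Proposition
\ref{propdeg} says what is then true.
\end{remark}

\subsection{Proof of the main theorem}

We begin with a lemma which removes the constants in front of exponential rates.

\begin{lemma}\label{lemrate}
Let $(S_t)_{t>0}$ be a semi-group of bounded self-adjoint operators on $\L^2(\mu)$. If
$\nrm{S_tf}\leq c_f\,e^{-\gamma t}$ for all $t$ and all $f$ in a dense set, then
$\nrm{S_t}\leq e^{-\gamma t}$ for all $t$.
\end{lemma}

\begin{proof}
Take $f$ in the dense set and normalize it so that $\nrm f=1$. Then
$\nrm{S_tf}^2=\langle f,S_{2t}f\rangle\leq\nrm{S_{2t}f}$. By iteration,
$\nrm{S_tf}\leq\nrm{S_{2^kt}f}^{2^{-k}}\leq c_f^{2^{-k}}e^{-\gamma t}$, and we let $k\to\infty$.
\end{proof}

The first three steps prove part (1). They are routine and use no hypoellipticity.
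\medskip

\textit{(H3) $\Rightarrow$ (H5) $\Leftrightarrow$ (H6) $\Leftrightarrow$ (H4).}
If $f$ is bounded and centered, then $\nrm f_\infty\leq\Osc(f)$, so (H3) gives
\[
\Var_\mu(P_tf)=\langle f,P_{2t}f\rangle\leq C\,\mu(W)\,e^{-2\beta t}\Osc^2(f) \, ,
\]
which is (H5). Lemma \ref{lemrate} applied to $P_t-\Pi$ shows that (H5) implies (H6), and the
converse is clear.

That (H4) and (H6) are equivalent, with $\gamma=1/C_P$, is textbook material (\cite{BGL}, Section
4.2). We recall why. (H4) extends by closure to the domain of $\mathcal E$, whence
$\frac{d}{dt}\Var_\mu(P_tf)=-2\,\mathcal E(P_tf)\leq-\frac2{C_P}\Var_\mu(P_tf)$ and (H6).
Conversely, if \eqref{eqgap} holds and $f$ is smooth and bounded,
\[
(1-e^{-\gamma t})\Var_\mu(f)\leq\langle f,f-P_tf\rangle
=\tfrac12\,\E_\mu\big[(f(X_t)-f(X_0))^2\big]\leq t\int\Gamma(f,f)\dmu \, .
\]
For the last bound we write, as in \cite{LZ}, $f(X_t)-f(X_0)=\frac12(M_t-\hat M_t)$. Here
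$M_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds$ satisfies $\E_\mu(M_t^2)\leq2t\int\Gamma(f,f)\dmu$, and
$\hat M_t$ is the same functional of the reversed path. Dividing by $t$ and letting $t\to0$ gives
(H4) for bounded $f$, and then for all smooth $f$ by truncation.
\medskip

\textit{(H1) $\Rightarrow$ (H2).}
Replace $U$ by an open ball containing $\bar U$, so that $LW\leq-\lambda W$ on $U^c$. By It\^o's
formula, $e^{\lambda(t\wedge T_U)}W(X_{t\wedge T_U})$ is a non-negative local supermartingale.
Since $W\geq1$, Fatou's lemma yields $\E_x(e^{\lambda T_U})\leq W(x)$.
\medskip

\textit{(H2) $\Rightarrow$ (H2$\mu$).}
From now on we write $T=T_U$ and use the killed semi-group
\[
Q_tf(x)=\E_x\big[f(X_t)\,;\,T\geq t\big] \, , \qquad t>0 \, .
\]
As $U$ is open, $\{T\geq t\}$ is the event that $X_s\notin U$ for all $s\in[0,t]$. It is invariant
under time reversal, so the contractions $Q_t$ are self-adjoint. Assume either (H2) or (H2$\mu$).
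For $f$ bounded with compact support, Markov's inequality gives
\[
\nrm{Q_tf}^2=\langle f,Q_{2t}f\rangle
\leq e^{-2\theta t}\,\nrm f_\infty\int|f(x)|\,\E_x(e^{\theta T})\,\mu(dx) \, ,
\]
and the integral is finite in both cases. By Lemma \ref{lemrate},
\begin{equation}\label{eqkilled}
\nrm{Q_t}\leq e^{-\theta t} \, .
\end{equation}
In particular $\P_\mu(T\geq t)=\langle1,Q_t1\rangle\leq e^{-\theta t}$, so that
$\E_\mu(e^{\beta T})<\infty$ for all $\beta<\theta$.
\medskip

We turn to part (2), and assume that $L$ is strongly hypoelliptic. The next lemma is a local
statement which contains no rate.

\begin{lemma}\label{lemlocal}
Let $g_y=r_1(y,\cdot)-1$ and $\eps_s(y)=\nrm{P_sg_y}$ for $s\geq0$. Then $\eps_0$ is locally
bounded, $\eps_s(y)$ decreases to $0$ as $s\to\infty$, and for every bounded centered $f$,
\begin{equation}\label{eqlocal}
|P_uf(y)|\leq\eps_s(y)\,\nrm f\qquad\textrm{whenever } u\geq s+1 \, .
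\end{equation}
\end{lemma}

\begin{proof}
The continuous kernel $r_1$ is symmetric, and $\int r_1(y,z)\,r_1(z,y')\,\mu(dz)=r_2(y,y')$ for
almost all $y'$. Letting $y'\to y$ and using Fatou's lemma, we get
\begin{equation}\label{eqdiag}
1\leq\nrm{r_1(y,\cdot)}^2\leq r_2(y,y) \, .
\end{equation}
So $\eps_0$ is locally bounded. Since $P_s$ is a contraction, $\eps_s$ is non-increasing in $s$,
and \eqref{eqlocal} follows from
$P_uf(y)=\langle g_y,P_{u-1}f\rangle=\langle P_{u-1}g_y,f\rangle$.

Finally, by the spectral theorem, $P_sg_y$ converges in $\L^2(\mu)$ to a centered invariant function
$h$. We have $\iint(h(x)-h(z))^2\,r_2(x,z)\,\mu(dx)\mu(dz)=2\langle h,h-P_2h\rangle=0$, and $r_2>0$
near the diagonal by \eqref{eqdiag}. Hence $h$ is a.e. constant near each point. As $\R^n$ is
connected, $h=0$.
\end{proof}

The strong Markov property at time $T$ gives, for bounded $f$ and $0<t\leq u$,
\begin{equation}\label{eqsplit}
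P_uf(x)=Q_tP_{u-t}f(x)+\E_x\big[(P_{u-T}f)(X_T)\,;\,T<t\big] \, .
\end{equation}
In the last term $X_T$ belongs to $\bar U$, and $K=\sup_{\bar U}\eps_0$ is finite.
\medskip

\textit{(H2$\mu$) $\Rightarrow$ (H6).}
Apply \eqref{eqsplit} with $t=1$ and $u=s+2$ to a bounded centered $f$. Bound the first term by
\eqref{eqkilled} and the second by \eqref{eqlocal}. Taking $\L^2(\mu)$ norms, we obtain by density
\[
\nrm{P_{s+2}-\Pi}\leq e^{-\theta}+\Big(\E_\mu\big[\eps_s(X_T)^2\,;\,T<1\big]\Big)^{1/2} \, .
\]
Since $\eps_s(X_T)\leq K$, the last term tends to $0$ as $s\to\infty$ by dominated convergence.
So the contraction semi-group $P_t-\Pi$ has norm less than $1$ at some time. It therefore decays
exponentially, and Lemma \ref{lemrate} gives \eqref{eqgap}.
\medskip

\textit{(H2) $\Rightarrow$ (H3).}
We now know that \eqref{eqgap} holds, so $\eps_s\leq Ke^{-\gamma s}$ on $\bar U$. Fix
$0<\beta<\min(\gamma,\theta)$ and let $f=g-\mu(g)$ with $|g|\leq1$. By \eqref{eqlocal} for $u\geq1$,
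and since $|f|\leq2$ for $u<1$,
\[
|P_uf|\leq Ce^{-\beta u}\quad\textrm{on } \bar U \, , \qquad\textrm{where } C=e^{\gamma}\max(K,2) \, .
\]
Using \eqref{eqsplit} with $u=t$, we get for all $x$
\[
|P_tf(x)|\leq2\,\P_x(T\geq t)+C\,\E_x\big[e^{-\beta(t-T)}\,;\,T<t\big]
\leq C\,e^{-\beta t}\,\E_x(e^{\beta T}) \, .
\]
This is (H3) with $W(x)=\E_x(e^{\beta T})$, which is integrable because $\beta<\theta$.
\medskip

\textit{(H6) $\Rightarrow$ (H1).}
The resolvent $G=\int_0^\infty e^{-t}P_t\,dt$ is self-adjoint, preserves positivity and satisfies
$G1=1$. By \eqref{eqgap}, $\nrm{G-\Pi}\leq1/(1+\gamma)$. Fix $0<\lambda<\gamma$. Choose a smooth
function $\phi$ with values in $[0,1+\lambda]$, equal to $1+\lambda$ outside some ball $U$, and
vanishing on a ball so large that
\[
\rho:=\frac{1+\lambda}{1+\gamma}+\nrm\phi<1 \, .
\]
The operator $Af=G(\phi f)$ preserves positivity, and
\[
\nrm{Af}\leq\nrm{(G-\Pi)(\phi f)}+|\langle\phi,f\rangle|\leq\rho\,\nrm f \, .
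\]
Hence the series
\[
W=1+A1+A^21+\cdots
\]
converges in $\L^2(\mu)$, $W\geq1$ a.e., and $W=1+AW=G(1+\phi W)$. For $\psi\in C_c^\infty$ we have
$G(\psi-L\psi)=\psi$, so $\langle W,\psi-L\psi\rangle=\langle1+\phi W,\psi\rangle$. As $L$ is
symmetric, this says that
\[
LW=(1-\phi)\,W-1
\]
in the sense of distributions. By (A), $W$ has a smooth version. This version satisfies $W\geq1$
everywhere, and $LW=-\lambda W-1$ outside $U$. This is (H1), and the theorem is proved. \qed

\section{Some complements.}\label{secplus}

We first record the rates. The exponent $\mu(U)/C_P$ below is due to Kulik \cite{Kul}, and is
larger than the one in Proposition 3.1 of \cite{CGZ}.

\begin{proposition}\label{proprates}
Assume (H4). Then for every non-empty open set $U$ and all $t>0$,
\[ \P_\mu(T_U\geq t)\leq e^{-\mu(U)\,t/C_P} \, . \]
If moreover $L$ is strongly hypoelliptic, then for all $x$,
\[ \P_x(T_U\geq t+1)\leq\sqrt{r_2(x,x)}\;e^{-\mu(U)\,t/C_P} \, , \]
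and (H1), (H2), (H2$\mu$) and (H3) hold with any rate smaller than $1/C_P$, on a ball depending on
the rate.
\end{proposition}

\begin{proof}
Let $\gamma=1/C_P$. If $g$ vanishes on $U$, then $\mu(g)^2\leq(1-\mu(U))\nrm g^2$, so that
\[
\nrm{P_hg}^2\leq\mu(g)^2+e^{-2\gamma h}\Var_\mu(g)
\leq\big(1-\mu(U)(1-e^{-2\gamma h})\big)\nrm g^2 \, .
\]
Since $|Q_hf|\leq P_h(\mathbf 1_{U^c}|f|)$, the same factor bounds $\nrm{Q_h}^2$. Letting
$k\to\infty$ in $\nrm{Q_t}\leq\nrm{Q_{t/k}}^k$ gives $\nrm{Q_t}\leq e^{-\gamma\mu(U)t}$. The two
estimates follow from $\P_\mu(T_U\geq t)=\langle1,Q_t1\rangle$, from
$\P_x(T_U\geq t+1)\leq\langle r_1(x,\cdot),Q_t1\rangle$ and from \eqref{eqdiag}. As for the last
assertion, the proof of Theorem \ref{thmmain} allows any $\lambda<\gamma$, then $\theta=\lambda$,
then any $\beta<\theta$.
\end{proof}

We finish with the implication (H1) $\Rightarrow$ (H3) for degenerate operators.

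\begin{remark}[A counter-example]\label{remcounter}
Let $\mu$ be the standard Gaussian measure on $\R^2$ and $Lf=e^V\dvg(e^{-V}\sigma^2\nabla f)$. Here
$\sigma$ is a smooth scalar function, equal to $|x|^2$ near the origin, positive elsewhere, and equal
to $1$ for $|x|\geq1$. The function $W=1+|x|^2$ satisfies $LW=4-2|x|^2\leq-W$ for $|x|^2\geq5$, so
(H1) holds. The semi-group is even ergodic in $\L^2(\mu)$, since $L$ is elliptic on the connected
set $\R^2\setminus\{0\}$. But $P_t(0,\cdot)=\delta_0$, so (H3) fails. (H4) fails too: a bump function
$\chi(x/\delta)$ has variance of order $\delta^2$ and energy of order $\delta^4$.
\end{remark}

Some local assumption is thus unavoidable. The decomposition \eqref{eqsplit} also works under the
weakest one.

\begin{proposition}\label{propdeg}
Assume (H1), but no hypoellipticity. Then (H3) holds with a locally bounded function if and only if
$\vt{P_t(y,\cdot)-\mu}\to0$ as $t\to\infty$, uniformly for $y$ in compact sets.
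\end{proposition}

\begin{proof}
The condition is clearly necessary. Conversely, let $W$ be given by (H1), and let $U$ be an open
ball such that $LW\leq-\lambda W$ on $U^c$. Then $LW\leq-\lambda W+\kappa$ everywhere, for some
$\kappa\geq0$. It\^o's formula and Fatou's lemma give $Q_tW\leq e^{-\lambda t}W$ and
$P_tW\leq W+\kappa/\lambda$. Letting $t\to\infty$ in $P_t(W\wedge k)\leq W+\kappa/\lambda$, we see
that $\mu(W)<\infty$.

Set $N(f)=\sup|f|/\sqrt W$ and $\delta(t)=\sup_{y\in\bar U}\vt{P_t(y,\cdot)-\mu}$, which decreases to
$0$. By the Cauchy-Schwarz inequality there is a constant $c$ such that, for all $t$ and all bounded
centered $f$,
\[
N(P_tf)\leq c\,N(f) \, , \quad N(Q_tf)\leq e^{-\lambda t/2}N(f) \, , \quad
\sup_{\bar U}|P_tf|\leq c\,\sqrt{\delta(t)}\,N(f) \, .
\]
So \eqref{eqsplit} with $u=2t$ yields
$N(P_{2t}f)\leq c\,\big(e^{-\lambda t/2}+\sqrt{\delta(t)}\big)N(f)$. For large $t$ the factor is
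less than $1$. Iterating, we get $N(P_uf)\leq Ce^{-\beta u}N(f)$ for all $u$, which gives (H3) with
the function $\sqrt W$.
\end{proof}

\end{document}
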